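\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bb}{\mathbb}
\newcommand{\s}{\mathscr}
\newcommand{\fr}{\mathfrak}
\newcommand{\D}{\mathsf D}
\newcommand{\OO}{\mathscr O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
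\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sEnd}{\mathscr E\!\mathit{nd}}
\newcommand{\sExt}{\mathscr E\!\mathit{xt}}
\newcommand{\sHom}{\mathscr H\!\mathit{om}}

\title{Bondal--Orlov reconstruction and crepant contractions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth proper variety is derived rigid if it satisfies the conclusion of the Bondal--Orlov theorem: every derived equivalence with another such variety is standard. Beyond surfaces, the known general criteria exclude all curves on which the canonical bundle is torsion. We prove a criterion for threefolds that allows such curves and is necessary as well as sufficient. For a class of threefolds containing every smooth proper toric threefold, projective or not, derived rigidity is equivalent to the absence of crepant contractions. In the toric case this is read off from three relations in the fan. We also prove that a smooth projective threefold with big canonical or anticanonical bundle is derived rigid unless it contains a rational curve of canonical degree zero. The main tool is an analogue of Mukai's lemma for complexes supported on curves in a threefold. Finally, we show that the criterion fails for toric varieties of every dimension at least four.
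\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth proper complex variety with bounded derived category $\D(X)$. We call $X$ \emph{derived rigid} if, for every smooth proper variety $Y$, every equivalence $\D(Y)\to\D(X)$ is \emph{standard}, that is, a composition of an isomorphism, a line bundle twist, and a shift. Bondal and Orlov \cite{BO} proved that $X$ is derived rigid when $\omega_X$ or $\omega_X^{-1}$ is ample. Ito \cite{Ito} weakened this hypothesis to $\otimes$-generation of $\omega_X$. The strongest version is due to Ito and Olander \cite{IO}, building on Favero \cite{Fav}. To state it, call a positive-dimensional subvariety of $X$ \emph{$K$-trivial} if $\omega_X$ is torsion on its normalization. Their theorem says that $X$ is derived rigid if it contains no $K$-trivial curve.

For toric varieties, Ito, Zeng and Zeng \cite[Theorem 4.4]{IZZ} show that the last two hypotheses coincide, and they ask whether their failure gives rise to non-standard autoequivalences \cite[Question 7.8]{IZZ}. For toric surfaces it does, and the whole autoequivalence group is described by Broomhead and Ploog \cite{BP}. In higher dimension, particular $K$-trivial subvarieties are known to produce twists \cite{ST,Hor,IZZ}. To our knowledge, no general result has shown that the remaining ones produce nothing.

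In this paper, we determine exactly when the conclusion of the Bondal--Orlov theorem holds for a large class of threefolds, which includes all toric ones. The answer is birational. By a \emph{crepant contraction} of $X$ we mean a birational morphism onto a normal proper algebraic space which is not an isomorphism and contracts only $K$-trivial curves.

\begin{definition}\label{def:centre}
Let $X$ be a smooth proper threefold. An \emph{elementary centre} of $X$ is one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a smooth rational curve with normal bundle $\OO(-1)\oplus\OO(-1)$;
\item a smooth surface which is a $\bb P^1$-bundle over a curve, with $K$-trivial fibres;
\item a surface isomorphic to $\bb P^2$ with normal bundle $\OO(-3)$.
\end{enumerate}
A curve $C\subset X$ is \emph{confined} if $S\cdot C<0$ for some prime divisor $S\subset X$, and \emph{smoothly confined} if $S$ can be chosen smooth.
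\end{definition}

\begin{theorem}[Section \ref{sec:criterion}]\label{thm:A}
Let $X$ be a smooth proper complex threefold. Suppose that every $K$-trivial curve on $X$ is confined, and that every rational one is smoothly confined. The following are equivalent.
\begin{enumerate}
\item The threefold $X$ is derived rigid.
\item Every autoequivalence of $\D(X)$ is standard.
\item The threefold $X$ has no crepant contraction.
\item The threefold $X$ has no elementary centre.
\end{enumerate}
\end{theorem}

The main content is (iv) $\Rightarrow$ (i), which produces a contraction from an arbitrary non-standard equivalence. The hypothesis always holds for toric threefolds, so we obtain a complete classification in that case.

\begin{theorem}[Section \ref{subsec:toric}]\label{thm:B}
The four conditions of Theorem \ref{thm:A} are equivalent for every smooth proper toric threefold $X_\Sigma$. They hold if and only if none of the following occurs among the primitive ray generators of $\Sigma$:
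\begin{enumerate}[label=\textup{(\alph*)}]
\item a wall $\operatorname{cone}(u_1,u_2)$ whose two adjacent generators satisfy $v_1+v_2=u_1+u_2$;
\item a generator $u$ with exactly four neighbours, two opposite ones satisfying $v_1+v_2=2u$;
\item a generator $u$ with exactly three neighbours, satisfying $v_1+v_2+v_3=3u$.
\end{enumerate}
\end{theorem}

In particular, for every $k\ge0$ there is a derived rigid toric threefold containing a curve with normal bundle $\OO(k)\oplus\OO(-k-2)$ (Example \ref{ex:alltypes}). Thus the answer to \cite[Question 7.8]{IZZ} is negative, as was expected there, and Theorem \ref{thm:B} says exactly which toric threefolds do have non-standard autoequivalences.

Our next result needs no torus action. Its first part shows that, when $\pm K_X$ is big, only rational curves can obstruct reconstruction.

\begin{theorem}[Section \ref{subsec:big}]\label{thm:C}
Let $X$ be a smooth projective complex threefold such that $K_X$ or $-K_X$ is big.
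\begin{enumerate}
\item If $X$ contains no rational curve $C$ with $K_X\cdot C=0$, then $X$ is derived rigid.
\item Suppose $\pm K_X\sim_{\bb Q}H+\Delta$, where $H$ is ample and $\Delta$ is effective with smooth components. Then $X$ is derived rigid if and only if it has no crepant contraction.
\end{enumerate}
\end{theorem}

We do not know whether the smoothness assumption in (ii) can be removed (Question \ref{q:general}). The restriction on the dimension cannot be.

\begin{theorem}[Section \ref{sec:higher}]\label{thm:D}
For every $n\ge4$, there is a smooth projective toric $n$-fold that has a non-standard autoequivalence but no crepant contraction.
\end{theorem}

We briefly describe the method. On a surface, the cohomology sheaves of a point-like complex are controlled by Mukai's lemma \cite{Muk}, which bounds $\ext^1(E,E)$ from below by the corresponding sum over the factors of a filtration; see \cite{IU,HMS}. On a threefold this bound is unavailable. We work instead with
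\[
\delta(E):=\dim\Ext^1(E,E)-\dim\Hom(E,E).
\]
A point-like complex $E$ with one-dimensional support has a filtration by shifts of sheaves $A_i$, each zero-dimensional or semistable on a single curve. Theorem \ref{thm:mukai} gives the identity
\[
2=\delta(E)=\sum_i\delta(A_i)+2c(E)+o(E).
\]
Here $c(E)$ is the codimension of the space of first-order deformations of $E$ that preserve the filtration, and $o(E)$ is the dimension of an obstruction space. In the absence of elementary centres, we show that $\delta(A_i)\ge0$ for all $i$. The identity then forces the supporting curves to move and sweep out a ruled surface, which supplies a centre after all.

The paper is organized as follows. Section \ref{sec:prelim} collects standard facts on kernels, deformations and twists. In Section \ref{sec:mukai}, we prove the identity above, and in Section \ref{sec:factors}, we estimate the terms $\delta(A_i)$. Section \ref{sec:criterion} contains the proof of Theorem \ref{thm:A}. In Section \ref{sec:examples}, we deduce Theorems \ref{thm:B} and \ref{thm:C} and give examples. Theorem \ref{thm:D} is proved in Section \ref{sec:higher}.

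\section{Preliminaries}\label{sec:prelim}

We work over $\bb C$. Varieties, curves and surfaces are integral, subvarieties are closed, and equivalences are exact and $\bb C$-linear. A rational curve may be singular. It is $K$-trivial if and only if it has canonical degree zero. We write $\ext^i$ for $\dim\Ext^i$.

\subsection{Kernels and their supports}\label{subsec:kernels}

\begin{lemma}\label{lem:det}
Let $F$ be a coherent sheaf and $L$ a line bundle on a variety, with $F\otimes L\cong F$. Then $L$ is torsion on the normalization of every subvariety $Z\subseteq\Supp F$.
\end{lemma}
\begin{proof}
The pullback of $F$ to the normalization has some rank $r>0$. Modulo torsion, it is locally free outside codimension two. Taking determinants there shows that $L^{\otimes r}$ is trivial.
\end{proof}

In particular, every curve in a $K$-trivial subvariety $Z$ is $K$-trivial. Indeed, if $\nu$ is the normalization of $Z$ and $\nu^*\omega_X$ has order $r$, the lemma applies to $\bigoplus_{i=0}^{r-1}\nu_*\nu^*\omega_X^{\otimes i}$.

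Let $\Phi\colon\D(Y)\to\D(X)$ be an equivalence between smooth proper varieties. By Orlov's theorem, extended to the proper case by Olander \cite{Ola}, it has a kernel $\s P\in\D(Y\times X)$. Let $p$ and $q$ be the projections to $Y$ and $X$, and put
\[
\Gamma:=\Supp\s P,\qquad E_y:=\Phi(\OO_y).
\]
We write $\Gamma_y\subseteq X$ and $\Gamma^x\subseteq Y$ for the fibres of $\Gamma$. The following facts are standard; see \cite[Chapters 3--6]{Huy}. Their proofs use only the kernel and Serre duality, together with Lemma \ref{lem:det}.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item We have $\dim Y=\dim X$ and $\s P\otimes p^*\omega_Y\cong\s P\otimes q^*\omega_X$. In particular, $E_y\otimes\omega_X\cong E_y$.
\item The fibres $\Gamma_y=\Supp E_y$ and $\Gamma^x=\Supp\Phi^{-1}(\OO_x)$ are nonempty and connected. Their positive-dimensional subvarieties are $K$-trivial in $X$ and $Y$, respectively.
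\item The algebra $\Ext^*(E_y,E_y)$ is the exterior algebra on $T_yY$, and $\Ext^*(E_y,E_{y'})=0$ for $y\ne y'$.
\item If $\Gamma_y$ is finite, then $E_y\cong\OO_x[m]$ for some $x$ and $m$. If this holds for all $y$, then $\Phi$ is standard.
\end{enumerate}
The \emph{exceptional locus} of $\Phi$ is the closed subset
\[
W:=\{y\in Y\mid\dim\Gamma_y\ge1\},
\]
with its reduced structure. By (K4), $\Phi$ is standard if and only if $W$ is empty.

\subsection{Deformation theory}\label{subsec:deformations}

A dg algebra $\fr a$ has a deformation functor $\Def_{\fr a}$, given by Maurer--Cartan elements modulo gauge equivalence. Its tangent space is $H^1(\fr a)$. A Maurer--Cartan element lifts along a small extension if and only if an obstruction class in $H^2(\fr a)$ vanishes, and this class is natural in $\fr a$ \cite{Man}.

Let $E\in\D(X)$ have no negative self-extensions, and represent it by a bounded complex $V$ of vector bundles. The Dolbeault algebra $A^{0,*}(X,\sEnd V)$ is a model for $\RHom(E,E)$, and its deformation functor is the functor of deformations of $E$. A Maurer--Cartan element corresponds to the complex obtained by adding it to the differential of the Dolbeault resolution of $V$. If $E$ is a sheaf, this is the functor of flat deformations. See \cite{FIM} for sheaves and \cite{ELO} for complexes. We call $E$ \emph{unobstructed} if this functor is smooth.

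A Fourier--Mukai equivalence extends over every Artinian base. Hence $E_y$ is unobstructed, and its deformations over $R$ are exactly the derived pullbacks of $\s P$ along the maps $\Spec R\to Y$ centred at $y$.

\subsection{Contractions and twists}\label{subsec:twists}

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $f\colon X\to X'$ be a morphism to a separated algebraic space of finite type. Consider a flat family of connected one-dimensional subschemes of $X$ over a connected base. If $f$ maps one member to a point, then it maps each member to a point.
\end{lemma}
\begin{proof}
We use the analytic topology. Members close to a contracted member map into a Stein open subset of $X'$, so they are contracted. The set of contracted members is also closed, because a flat morphism is open and $X'$ is Hausdorff.
\end{proof}

\begin{prop}\label{prop:centre}
If a smooth proper threefold $X$ has an elementary centre $Z$, then it has a crepant contraction and a non-standard autoequivalence.
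\end{prop}
\begin{proof}
Let $\pi\colon Z\to B$ be the ruling in case (b), and the map to a point in cases (a) and (c). The conormal bundle of $Z$ is $\pi$-ample and its symmetric powers have no higher direct images. By Artin's contraction criterion \cite[\S6]{Art}, $\pi$ extends to a contraction of $X$ that is an isomorphism off $Z$. It is crepant because $\omega_X|_Z$ is pulled back from $B$.

Let $j$ be the inclusion of $Z$. The functor $F=j_*\pi^*$ is spherical, by \cite{ST} in cases (a) and (c) and by \cite[Theorem 2.11]{Hor} in case (b). Its twist is an autoequivalence sending $\OO_x$ to the cone of $FF^R\OO_x\to\OO_x$. For $x\in Z$, the object $F^R\OO_x$ is nonzero and supported at $\pi(x)$, so this cone is supported on the whole fibre $\pi^{-1}(\pi(x))$. The twist is therefore not standard.
\end{proof}

\section{An analogue of Mukai's lemma for threefolds}\label{sec:mukai}

Throughout this section, $X$ is a smooth proper threefold and $E\in\D(X)$ satisfies
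\begin{equation}\label{eq:assumptions}
\dim\Supp E\le1,\qquad E\otimes\omega_X\cong E,\qquad\Ext^{<0}(E,E)=0.
\end{equation}
By Lemma \ref{lem:det}, the curves $C_1,\dots,C_s$ in $\Supp E$ are $K$-trivial.

\subsection{The filtration}\label{subsec:filtration}

For a pure one-dimensional sheaf $A$ supported on a curve $C$, let $m(A)$ be its length at the generic point of $C$. Semistability refers to the slope $\chi(A)/m(A)$. Tensoring with a line bundle $L$ preserves semistability and adds $L\cdot C$ to the slope.

\begin{construction}\label{const:filtration}
Let $H$ be a cohomology sheaf of $E$. For $0\le j\le s$, let $H_j\subseteq H$ be the largest subsheaf supported on the union of $C_1,\dots,C_j$ and a finite set. Then $H_0$ is zero-dimensional, and $H_j/H_{j-1}$ is zero or pure with support $C_j$. Refine this filtration by the Harder--Narasimhan filtrations of the quotients $H_j/H_{j-1}$. Doing so for each cohomology sheaf refines the truncation filtration of $E$ to a filtration with successive cones
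\[
G_i=A_i[n_i],\qquad i=1,\dots,r,\qquad n_1\ge\dots\ge n_r.
\]
Each $A_i$ is a nonzero sheaf which is zero-dimensional, or semistable on one of the $C_j$. We call the $A_i$ the \emph{factors} of $E$.
\end{construction}

Once the $C_j$ are ordered, the construction is canonical. It commutes with tensoring by $\omega_X$ because $K_X\cdot C_j=0$. Within one cohomology sheaf, there is no nonzero map from an earlier factor to a later one. Therefore
\begin{equation}\label{eq:semiorth}
A_i\otimes\omega_X\cong A_i,\qquad\Ext^{\le0}(G_i,G_j)=0\quad\text{for }i<j.
\end{equation}

Since $X$ has enough vector bundles, taking iterated mapping cones represents $E$ by a bounded complex $V$ of vector bundles, filtered by subcomplexes whose graded pieces are complexes of vector bundles representing the $G_i$. Let
\[
\fr n\subseteq\fr p\subseteq\fr g:=A^{0,*}(X,\sEnd V),\qquad\fr l:=\fr p/\fr n,
\]
where $\fr p$ consists of the elements preserving the filtration, and $\fr n$ of those that also act by zero on the graded pieces. Thus $\fr p$ is a dg subalgebra, $\fr n$ is a dg ideal of $\fr p$, and
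\[
H^*(\fr g)=\Ext^*(E,E),\qquad H^*(\fr l)=\bigoplus_i\Ext^*(A_i,A_i).
\]
We set
\[
c(E):=\dim\operatorname{coker}\bigl(H^1(\fr p)\to H^1(\fr g)\bigr),\qquad
o(E):=\dim\ker\bigl(H^2(\fr p)\to H^2(\fr g)\oplus H^2(\fr l)\bigr).
\]

\subsection{The formula}\label{subsec:formula}

The following theorem rests on Serre duality and on the vanishing of the Euler form on one-dimensional sheaves. Both ingredients are familiar from Donaldson--Thomas theory \cite{JS}.

\begin{theorem}\label{thm:mukai}
Let $E$ satisfy \eqref{eq:assumptions}.
\begin{enumerate}
\item The image of $H^2(\fr n)\to H^2(\fr g)$ has dimension $c(E)$.
\item We have $\displaystyle\delta(E)=\sum_{i=1}^r\delta(A_i)+2c(E)+o(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The complex $\fr g/\fr p$ is an iterated extension of the $\RHom(G_i,G_j)$ with $i<j$, and $\fr n$ is an iterated extension of the $\RHom(G_j,G_i)$ with $i<j$. By \eqref{eq:semiorth} and Serre duality,
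\begin{equation}\label{eq:vanishing}
H^{\le0}(\fr g/\fr p)=0,\qquad H^{\ge3}(\fr n)=0.
\end{equation}

(i) Let $\fr n_k\subseteq\fr p_k\subseteq\fr g_k$ denote the same complexes with coefficients in $\omega_X^{\otimes k}$. By \eqref{eq:semiorth}, $H^{\le0}(\fr g_k/\fr p_k)=0$, so $H^0(\fr p_k)=H^0(\fr g_k)$ for all $k$. An isomorphism $E\to E\otimes\omega_X$ and its inverse thus give mutually inverse classes in $H^0(\fr p_1)$ and $H^0(\fr p_{-1})$. Multiplication by these classes identifies $H^2(\fr n)\to H^2(\fr g)$ with $H^2(\fr n_1)\to H^2(\fr g_1)$.

Under the supertrace pairing on $\sEnd V$, the subcomplexes of vector bundles defining $\fr n$ and $\fr p$ are each other's annihilators. By Serre duality, $H^2(\fr n_1)\to H^2(\fr g_1)$ is therefore the transpose of $H^1(\fr g)\to H^1(\fr g/\fr p)$. The latter map has rank $c(E)$.

(ii) By the first vanishing in \eqref{eq:vanishing}, $H^i(\fr p)=H^i(\fr g)$ for $i\le0$, and $H^1(\fr p)\to H^1(\fr g)$ is injective. By the second, $H^i(\fr p)=H^i(\fr l)$ for $i\ge3$, and $H^2(\fr p)\to H^2(\fr l)$ is surjective. The kernel $U$ of this surjection is the image of $H^2(\fr n)$. By (i), the map $U\to H^2(\fr g)$ has rank $c(E)$, and by definition its kernel has dimension $o(E)$. Hence $\dim U=c(E)+o(E)$.

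Serre duality gives $h^2(\fr l)=h^1(\fr l)$ and $h^3(\fr l)=h^0(\fr l)$. Consequently
\[
\chi(\fr p)=h^0(\fr g)-\bigl(h^1(\fr g)-c(E)\bigr)+\bigl(h^1(\fr l)+c(E)+o(E)\bigr)-h^0(\fr l).
\]
The right-hand side equals $-\delta(E)+\sum_i\delta(A_i)+2c(E)+o(E)$. The left-hand side is a sum of terms $\pm\chi(A_j,A_i)$. These vanish by Riemann--Roch, because both sheaves are supported in codimension at least two on a threefold.
\end{proof}

\subsection{Deforming the filtration}\label{subsec:moving}

The next proposition turns the first-order invariant $c(E)$ into a statement about the reduced exceptional locus.

\begin{prop}\label{prop:moving}
Let $\Phi\colon\D(Y)\to\D(X)$ be an equivalence with exceptional locus $W$, and let $y\in Y$ be a point with $\dim\Gamma_y=1$. Suppose that $o(E_y)=0$ and that every factor of $E_y$ is unobstructed. Then
\[
\dim T_yW\ge3-c(E_y).
\]
\end{prop}
\begin{proof}
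The object $E=E_y$ satisfies \eqref{eq:assumptions} by (K1) and (K3). The functors $\Def_{\fr g}$ and $\Def_{\fr l}$ are smooth, so every obstruction class in $H^2(\fr p)$ maps to zero in $H^2(\fr g)\oplus H^2(\fr l)$. Since $o(E)=0$, these classes vanish.

Take $v\in H^1(\fr p)\subseteq H^1(\fr g)=T_yY$ and put $R_k=\bb C[t]/(t^{k+1})$. Then $v$ extends to a compatible system of Maurer--Cartan elements of $\fr p$ over the $R_k$. Their images in $\fr g$ define an arc $\gamma\colon\Spec\bb C[[t]]\to Y$ with tangent vector $v$. Their images in $\fr l$ define compatible flat deformations $A_{i,k}$ of the factors. The derived pullback $E_k$ of $\s P$ to $\Spec R_k\times X$ along $\gamma$ has a filtration with cones $A_{i,k}[n_i]$. As $n_1\ge\dots\ge n_r$, the connecting maps on cohomology sheaves vanish. So each $A_{i,k}$ is a subquotient of a cohomology sheaf of $E_k$.

Let $\s I$ be the ideal of $\Gamma$. Suppose that $\s P$ has $l$ nonzero cohomology sheaves, all killed by $\s I^a$. Then $\s I^{al}$ kills the cohomology sheaves of every derived pullback of $\s P$, and hence it kills all the $A_{i,k}$. Choose $i$ such that $A_i$ is one-dimensional. By Grothendieck's existence theorem, the $A_{i,k}$ come from a $\bb C[[t]]$-flat coherent sheaf on $\Spec\bb C[[t]]\times X$ that is supported on the preimage of $\Gamma$. By flatness, its generic fibre has one-dimensional support. Thus $\gamma$ maps the generic point into $W$. It follows that $\gamma$ factors through the reduced scheme $W$, and $v\in T_yW$.
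\end{proof}

\section{Lower bounds for the factors}\label{sec:factors}

In this section, $X$ is again a smooth proper threefold. We estimate $\delta(A)$ for each kind of factor.

\subsection{Zero-dimensional sheaves}

\begin{lemma}\label{lem:points}
Let $A\ne0$ be a zero-dimensional sheaf on $X$. Then $\delta(A)\ge2$, with equality only if $A\cong\OO_x$ for some point $x$.
\end{lemma}
\begin{proof}
Since $\delta$ is additive over the points of the support, we may assume that $A$ is supported at one point. It is then a vector space $M$ with three commuting nilpotent operators $x_1,x_2,x_3$. The groups $\Ext^*(A,A)$ are the Koszul cohomology of $\ad x_1,\ad x_2,\ad x_3$ on $\End M$. Let $K$ be the Koszul complex of the first two operators. Then
\begin{align*}
\dim\Hom(A,A)&=\dim\ker(\ad x_3\mid H^0K),\\
\ext^1(A,A)&=\dim\operatorname{coker}(\ad x_3\mid H^0K)+\dim\ker(\ad x_3\mid H^1K),
\end{align*}
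so $\delta(A)=\dim\ker(\ad x_3\mid H^1K)$.

The decomposition $\End M=\bb C\oplus\fr{sl}(M)$ splits $K$ as $K'\oplus K''$, and $K'$ contributes $2$ to this kernel. If $\dim M\ge2$, then $A$ has a nonzero nilpotent endomorphism, so $H^0K''\ne0$. Since $\chi(K'')=0$, also $H^1K''\neq0$, and the nilpotent operator $\ad x_3$ has a nonzero kernel on this space. Hence $\delta(A)\ge3$.
\end{proof}

\subsection{Sheaves on confined curves}

For the rest of the section, $C$ is a $K$-trivial curve, $j\colon S\hookrightarrow X$ is a prime divisor with $S\cdot C=-b<0$, and $A\ne0$ is a semistable sheaf supported on $C$.

\begin{lemma}\label{lem:confined}
We have $A\cong j_*F$ for a sheaf $F$ on $S$, and $\Ext^1_S(F,F)\to\Ext^1_X(A,A)$ is an isomorphism. Consequently:
\begin{enumerate}
\item the product of two classes in $\Ext^1_X(A,A)$ lies in the image of $\Ext^2_S(F,F)$;
\item if $\Ext^2_S(F,F)=0$, then $A$ is unobstructed.
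\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $A(S)$ is semistable of smaller slope than $A$, so $\Hom(A,A(S))=0$. In particular, the equation of $S$ kills $A$. The triangle
\begin{equation}\label{eq:triangle}
F(-S)[1]\to\mathbf Lj^*j_*F\to F
\end{equation}
gives an exact sequence $0\to\Ext^1_S(F,F)\to\Ext^1_X(A,A)\to\Hom(A,A(S))=0$. Statement (i) follows because $j_*$ respects products. In (ii), the functor of deformations of $F$ on $S$ is smooth, and it maps to the functor of deformations of $A$ by an isomorphism on tangent spaces. The latter functor is therefore smooth as well.
\end{proof}

\begin{prop}\label{prop:smooth}
If $S$ is smooth, then $\Ext^2_S(F,F)=0$ and $\delta(A)=m(A)^2\,(C^2)_S$.
\end{prop}
\begin{proof}
By adjunction $K_S\cdot C=-b<0$, so $\Ext^2_S(F,F)=\Hom(F,F\otimes\omega_S)^\vee=0$ by semistability. Lemma \ref{lem:confined} and Riemann--Roch on $S$ now give $\delta(A)=-\chi_S(F,F)=c_1(F)^2$.
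\end{proof}

For irrational curves, no assumption on $S$ is needed. We use Kawamata's subadjunction in the form of \cite[Theorem 1.1]{FH}. Let $\Delta\ge0$ be a $\bb Q$-divisor such that $(X,\Delta)$ is log canonical at the generic point of $C$ and has $C$ as a log canonical centre. Then the pullback of $K_X+\Delta$ to the normalization $C^\nu$ is the sum of $K_{C^\nu}$, an effective divisor and a nef divisor. In particular,
\begin{equation}\label{eq:subadjunction}
2g(C^\nu)-2\le(K_X+\Delta)\cdot C.
\end{equation}

\begin{prop}\label{prop:irrational}
If $C$ is not rational, then $S$ is smooth at the generic point of $C$, and
\[
\delta(A)\ge1+\ext^2_S(F,F).
\]
\end{prop}
\begin{proof}
Suppose that $S$ is singular along $C$, and let $\lambda\in(0,1]$ be the log canonical threshold of $S$ at the generic point of $C$. Then $C$ is a log canonical centre of $(X,\lambda S)$. This is clear if $\lambda<1$, and if $\lambda=1$ it follows by blowing up $C$. Now \eqref{eq:subadjunction} gives $2g(C^\nu)-2\le-\lambda b<0$, a contradiction.

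Put $\s A=\sEnd(A)$, $\s E^i=\sExt^i_S(F,F)$ and $\s H^i=\sExt^i_X(A,A)$. As $A$ is pure, it has projective dimension two on $X$, so $\s H^3=0$. The sheaf $F$ has projective dimension at most one at smooth points of $S$, so $\s E^2$ has finite length. Let $\s T\subseteq\s H^2$ be the maximal zero-dimensional subsheaf. We proceed in three steps.

\emph{Step 1: $\chi(\s H^1)=\chi(\s T)$.} The complex $\mathbf R\sHom(A,A)$ is self-dual. In the spectral sequence computing its dual with values in $\omega_X$, only the terms $\sExt^e(\s H^i,\omega_X)$ with $e\in\{2,3\}$ and $i\le2$ occur. In total degree zero we get $\s A\otimes\omega_X\cong\sExt^2(\s H^2/\s T,\omega_X)$. Duality of pure one-dimensional sheaves changes the sign of the Euler characteristic, so $\chi(\s H^2/\s T)=-\chi(\s A)$. The claim follows from
\[
0=\chi(A,A)=\chi(\s A)-\chi(\s H^1)+\chi(\s H^2).
\]

\emph{Step 2: $\delta(A)-\ext^2_S(F,F)\ge b\,m(\s A)-2\chi(\s A)$.} The triangle \eqref{eq:triangle} gives an exact sequence
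\[
0\to\s E^1\to\s H^1\to\s A(S)\to\s E^2\to\s H^2,
\]
whose last map has image in $\s T$. By Step 1,
\[
\chi(\s E^1)-\chi(\s E^2)\ge\chi(\s H^1)-\chi(\s T)-\chi(\s A(S))=b\,m(\s A)-\chi(\s A).
\]
By Lemma \ref{lem:confined} and the local-to-global spectral sequence on $S$,
\[
\delta(A)=h^0(\s E^1)-\chi(\s A),\qquad\ext^2_S(F,F)=h^1(\s E^1)+\chi(\s E^2).
\]
Subtracting gives the claim.

\emph{Step 3: $\chi(\s A)\le0$.} Let $B_1,\dots,B_l$ be the stable factors of $A$, and let $Z$ be its scheme-theoretic support. Suppose that a line bundle $L$ on $Z$ satisfies $B_i\otimes L\cong B_{i'}$. Pulling back to $C^\nu$ modulo torsion and taking determinants leaves finitely many possibilities for $L|_{C^\nu}$. The map $\Pic Z\to\Pic C^\nu$ is surjective, and $\Pic^0C^\nu$ is infinite. So there is a line bundle $L$ of degree zero with $B_i\otimes L\not\cong B_{i'}$ for all $i,i'$. Then $\Hom(A,A\otimes L)=0$, and
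\[
\chi(\s A)=\chi(\s A\otimes L)\le h^0(\s A\otimes L)=0.
\]
Steps 2 and 3 prove the inequality, since $b\,m(\s A)\ge1$.
\end{proof}

\section{The reconstruction criterion}\label{sec:criterion}

In this section, we prove Theorem \ref{thm:A}. Let $X$ satisfy its hypothesis. For each numerical class of $K$-trivial curves, fix a prime divisor that is negative on the class. Choose it smooth if the class contains a rational curve. This gives a countable set $\s S$ of prime divisors. For a $K$-trivial curve $C$, let $S_C\in\s S$ be the divisor attached to its class. Since $S_C\cdot C<0$, we have $C\subset S_C$.

\subsection{\texorpdfstring{$K$}{K}-trivial surfaces and crepant contractions}

We use the following observation several times. Let $S\subset X$ be a smooth surface and $C\subset S$ a $K$-trivial $(-1)$-curve. Then $S\cdot C=K_S\cdot C=-1$, so the normal bundle of $C$ in $X$ is an extension of $\OO(-1)$ by $\OO(-1)$. Thus $C$ is an elementary centre.

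\begin{lemma}\label{lem:findcentre}
The threefold $X$ has an elementary centre in each of the following cases.
\begin{enumerate}
\item Some $K$-trivial rational curve $C$ has $C^2<0$ on $S_C$.
\item Some smooth surface $S\subset X$ has a ruling all of whose fibre components are $K$-trivial.
\item Some surface $Z\subset X$ contains only $K$-trivial curves.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), we have $K_{S_C}\cdot C<0$, so $C$ is a $(-1)$-curve. In (ii), either the ruling is a $\bb P^1$-bundle, or a singular fibre contains a $(-1)$-curve.

In (iii), $Z$ is covered by the countably many members of $\s S$, so it is one of them. Let $g\colon\tilde Z\to Z$ be the minimal resolution of its normalization. Then $K_{\tilde Z}=g^*(K_X+Z)-\Delta$ with $\Delta\ge0$. Let $H$ be a very general hyperplane section of $\tilde Z$. The curve $g(H)$ lies on no other member of $\s S$, so $Z\cdot g(H)<0$. Hence $K_{\tilde Z}\cdot H<0$, and $Z$ is covered by rational curves. A very general such curve $C$ has $S_C=Z$, so $Z$ is smooth. Since $K_Z$ is not nef, $Z$ contains a $(-1)$-curve, or is a $\bb P^1$-bundle, or is $\bb P^2$. Each case gives an elementary centre, the last by adjunction.
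\end{proof}

\begin{prop}\label{prop:contraction}
If $X$ has a crepant contraction $f$, then it has an elementary centre.
\end{prop}
\begin{proof}
Let $C$ be a contracted curve and $g\colon\tilde S\to S_C$ the minimal resolution of the normalization. The surface $S_C$ is smooth at the generic point of $C$, by our choice if $C$ is rational and by Proposition \ref{prop:irrational} otherwise. So the strict transform $\tilde C$ satisfies $K_{\tilde S}\cdot\tilde C\le S_C\cdot C<0$.

Suppose $\tilde C^2>0$. For $k\gg0$, the members of $|k\tilde C|$ are connected, and any two points of $\tilde S$ lie on one of them. By Lemma \ref{lem:rigidity}, applied to $f\circ g$, the surface $S_C$ is contracted to a point. Lemma \ref{lem:findcentre}(iii) then applies.

Suppose $\tilde C^2\le0$. By adjunction, $\tilde C$ is a smooth rational curve, so $S_C$ is smooth. If $C^2<0$, we use Lemma \ref{lem:findcentre}(i). If $C^2=0$, then $C$ is a fibre of a ruling of $S_C$. All fibres are contracted by Lemma \ref{lem:rigidity}, and we use Lemma \ref{lem:findcentre}(ii).
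\end{proof}

\subsection{The exceptional locus of an equivalence}

In this subsection, we assume that $X$ has no elementary centre. We fix an equivalence $\Phi\colon\D(Y)\to\D(X)$ and use the notation of Section \ref{subsec:kernels}. The first lemma follows Kawamata's analysis of the support of a kernel \cite{Kaw}.

\begin{lemma}\label{lem:fibres}
We have $W\ne Y$, and all fibres $\Gamma_y$ and $\Gamma^x$ have dimension at most one.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:findcentre}(iii), $X$ has no $K$-trivial surface, so $\dim\Gamma_y\le1$ by (K2). Take a point $x$ lying on no member of $\s S$, and a point $y\in\Gamma^x$. No $K$-trivial curve passes through $x$, so the connected set $\Gamma_y$ equals $\{x\}$. Thus $W\ne Y$.

By (K3) and (K4), the part of $\Gamma$ over $Y\setminus W$ maps bijectively to $Y\setminus W$ and injectively to $X$. Hence $\Gamma$ has a component that is birational to both $Y$ and $X$. Let $\tilde\Gamma$ be a resolution of this component, with projections $\alpha$ to $Y$ and $\beta$ to $X$. Write
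\[
K_{\tilde\Gamma}=\alpha^*K_Y+R_\alpha=\beta^*K_X+R_\beta.
\]
The divisors $R_\alpha$ and $R_\beta$ are effective, and their components are exactly the exceptional divisors of $\alpha$ and $\beta$. By (K1) and Lemma \ref{lem:det}, $kR_\alpha\sim kR_\beta$ for some $k>0$. Since $h^0(kR_\alpha)=1$, we get $R_\alpha=R_\beta$.

Every surface in $Y$ therefore has a birational transform in $X$. As $\alpha^*K_Y\sim_{\bb Q}\beta^*K_X$, the transform of a $K$-trivial surface is $K$-trivial. So $Y$ has no $K$-trivial surface, and $\dim\Gamma^x\le1$ by (K2).
\end{proof}

\begin{prop}\label{prop:purity}
Let $y$ be a smooth point of $W$. Then $W$ has dimension two at $y$, and every curve $C\subseteq\Gamma_y$ is a fibre of a ruling of the smooth surface $S_C$.
\end{prop}
\begin{proof}
Let $A_1,\dots,A_r$ be the factors of $E=E_y$. By (K3), $\delta(E)=3-1$, so Theorem \ref{thm:mukai} reads
\begin{equation}\label{eq:two}
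2=\sum_i\delta(A_i)+2c(E)+o(E).
\end{equation}
A zero-dimensional factor has $\delta\ge2$ by Lemma \ref{lem:points}. If $A_i$ is supported on a curve $C$, it comes from a sheaf $F_i$ on $S_C$, and we put $e_i=\ext^2_{S_C}(F_i,F_i)$. For rational $C$, Proposition \ref{prop:smooth} and Lemma \ref{lem:findcentre}(i) give $e_i=0$ and $\delta(A_i)=m(A_i)^2C^2\ge0$. For irrational $C$, Proposition \ref{prop:irrational} gives $\delta(A_i)>e_i$. In both cases,
\begin{equation}\label{eq:bound}
\delta(A_i)\ge e_i\ge0.
\end{equation}
Moreover, if $\delta(A_i)=0$, then $C$ is rational with $C^2=0$, and $A_i$ is unobstructed by Lemma \ref{lem:confined}(ii). In particular, all terms in \eqref{eq:two} are nonnegative.

\emph{There is no zero-dimensional factor.} Suppose there is one. By \eqref{eq:two} and Lemma \ref{lem:points}, it is the structure sheaf of a point, all other factors have $\delta=0$, and $c(E)=o(E)=0$. Every factor is then unobstructed. Proposition \ref{prop:moving} gives $\dim T_yW=3$, which is impossible at a smooth point of $W\neq Y$.

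\emph{We have $c(E)\ge1$.} Suppose $c(E)=0$, and lift a basis of $\Ext^1(E,E)$ to classes $\xi_1,\xi_2,\xi_3\in H^1(\fr p)$. By (K3), the products $\xi_1\xi_2,\xi_1\xi_3,\xi_2\xi_3$ span a three-dimensional subspace $\Lambda\subseteq H^2(\fr p)$ that injects into $H^2(\fr g)$. By Theorem \ref{thm:mukai}(i), the kernel of $H^2(\fr p)\to H^2(\fr l)$ maps to zero in $H^2(\fr g)$. Hence $\Lambda$ also injects into $H^2(\fr l)$. Its image there is spanned by products of classes of degree one, because $\fr p\to\fr l$ is a homomorphism of dg algebras. Lemma \ref{lem:confined}(i) and \eqref{eq:bound} now give
\[
3\le\sum_ie_i\le\sum_i\delta(A_i)\le2,
\]
a contradiction.

It follows from \eqref{eq:two} that $c(E)=1$, $o(E)=0$, and $\delta(A_i)=0$ for all $i$. So all factors are unobstructed, and Proposition \ref{prop:moving} shows that $W$ has dimension two at $y$. Each curve $C\subseteq\Gamma_y$ supports a factor. It therefore satisfies $C^2=0$ and $K_{S_C}\cdot C<0$ on the smooth surface $S_C$, and such a curve is a fibre of a ruling.
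\end{proof}

\begin{theorem}\label{thm:rigid}
If $X$ has no elementary centre, then $X$ is derived rigid.
\end{theorem}
\begin{proof}
We must show that $W$ is empty. Suppose not, and let $T$ be a component of $W$. It is a surface by Proposition \ref{prop:purity}. The fibres of $\Gamma$ over $T$ are one-dimensional, so there is a three-dimensional subvariety $\Gamma_1\subseteq\Gamma$ with $p(\Gamma_1)=T$. Every component of every fibre of $\Gamma_1\to T$ is a curve.

By Lemma \ref{lem:fibres}, the image $S:=q(\Gamma_1)$ has dimension at least two. It is covered by $K$-trivial curves, so $S\in\s S$. Let $(y,x)\in\Gamma_1$ be very general. Then $y$ is a smooth point of $W$, and $x$ lies on no other member of $\s S$. Let $C$ be a curve through $x$ in the fibre of $\Gamma_1$ over $y$. Then $S_C=S$. By Proposition \ref{prop:purity}, $S$ is smooth and $C$ is a fibre of a ruling of $S$.

For a ruling $\pi\colon S\to B$, consider the set of points of $\Gamma_1$ that are not isolated in their fibre of
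\[
(p,\pi\circ q)\colon\Gamma_1\to T\times B.
\]
This set is closed. There are countably many rulings, and we have just shown that the corresponding sets cover the very general points of $\Gamma_1$. So for one ruling $\pi$, the set is all of $\Gamma_1$.

This means that every point $x\in S$ lies on a curve contained both in $\pi^{-1}(\pi(x))$ and in some $\Gamma_y$. By (K2), such a curve is $K$-trivial. Taking $x$ to be a general point of a given fibre component, we see that all fibre components of $\pi$ are $K$-trivial. By Lemma \ref{lem:findcentre}(ii), $X$ has an elementary centre, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (i) $\Rightarrow$ (ii) is clear. By Proposition \ref{prop:centre}, each of (ii) and (iii) implies (iv). Finally, (iv) implies (iii) by Proposition \ref{prop:contraction}, and it implies (i) by Theorem \ref{thm:rigid}.
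\end{proof}

\section{Examples of derived rigid threefolds}\label{sec:examples}

\subsection{Toric threefolds}\label{subsec:toric}

We write $D_u$ for the invariant divisor of a ray generator $u$. Let $\operatorname{cone}(u_1,u_2)$ be a wall of a smooth complete three-dimensional fan, with adjacent generators $v_1,v_2$ and invariant curve $C$. Then
\begin{equation}\label{eq:wall}
v_1+v_2=b_1u_1+b_2u_2,\qquad D_{u_i}\cdot C=-b_i,\qquad\s N_{C/X}\cong\OO(-b_1)\oplus\OO(-b_2)
\end{equation}
for some integers $b_1,b_2$; see \cite[Proposition 7.4]{IZZ}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $C$ be any $K$-trivial curve on $X=X_\Sigma$. The complement of an affine open subset meeting $C$ is a divisor of positive degree on $C$. The $D_u$ generate $\Pic X$, so the numbers $D_u\cdot C$ are not all zero. Their sum is $-K_X\cdot C=0$, so one of them is negative. As the $D_u$ are smooth, $C$ is smoothly confined, and Theorem \ref{thm:A} applies.

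The normal bundle of an elementary centre has no sections. The vector fields of the torus action are therefore tangent to the centre, and the centre is invariant. By \eqref{eq:wall}, centres of type (a) correspond to relation (a). The surface $D_u$ is a $\bb P^1$-bundle exactly when $u$ has four neighbours. An invariant curve $C\subset D_u$ is then a $K$-trivial fibre exactly when $C^2=0$ on $D_u$ and $D_u\cdot C=-2$, which is relation (b). Finally, $D_u\cong\bb P^2$ exactly when $u$ has three neighbours. Its invariant lines then have the relation $v_1+v_2=bu-v_3$, and its normal bundle is $\OO(-b)$. This gives relation (c).
\end{proof}

\begin{example}\label{ex:bundle}
For $k\ge1$, let $X$ be the projective completion of the total space of $\OO(k)\oplus\OO(-k-2)$ over $\bb P^1$. Its fan has generators $u_0,u_1,u_2,v_1,v_2$ with
\[
u_0+u_1+u_2=0,\qquad v_1+v_2=-ku_1+(k+2)u_2.
\]
None of the three relations of Theorem \ref{thm:B} occurs. So $X$ is derived rigid, although the zero section is $K$-trivial and moves in a family of dimension $k+1$.
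\end{example}

\subsection{The family \texorpdfstring{$Z''_{13}$}{Z''13}}

Consider the smooth proper toric threefolds $Z''_{13}(a,b,c,d)$ of Oda and Miyake, as in \cite[Construction 6.1]{IZZ}. The generators are
\begin{align*}
v_1&=(1,1,b),&v_2&=(1,0,0),&v_3&=(0,-1,0),&v_4&=(0,0,-1),\\
v_5&=(-1,a,d),&v_6&=(0,1,0),&v_7&=(0,0,1),&v_8&=(-1,c,d+1),
\end{align*}
and the maximal cones have index sets $124$, $234$, $345$, $456$, $146$, $167$, $127$, $237$, $358$, $568$, $378$, $678$. By a result of Fujino and Sato, these threefolds are not projective when $b\ne0$ and $a\ne c$; see \cite[Remark 6.2]{IZZ}. Two one-parameter subfamilies are treated in \cite[Theorems 6.3 and 6.4]{IZZ}. We can decide derived rigidity for the whole family.

\begin{corollary}\label{cor:Z13}
The threefold $Z''_{13}(a,b,c,d)$ is derived rigid if and only if none of the following holds:
\begin{gather*}
|b|=1,\qquad|a-c|=1,\qquad(a,d)=(-1,-1),\qquad(c,d)=(-1,0),\\
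(a,b+d)=(0,-1),\qquad(c,b+d)=(0,0).
\end{gather*}
\end{corollary}
\begin{proof}
The coefficients $(b_1,b_2)$ of \eqref{eq:wall} are $(0,0)$ for the walls $12$, $16$, $23$, $45$, $58$, $78$. For the other twelve walls, they are as follows.
\[
\begin{array}{c|c||c|c}
\text{Walls}&(b_1,b_2)&\text{Walls}&(b_1,b_2)\\\hline
14,\ 27&(1,b)&56&(1,c-a)\\
17,\ 24&(1,-b)&34&(-a,-d)\\
35,\ 68&(a-c,1)&37&(-c,d+1)\\
38&(c-a,1)&46&(-b-d,a+1)\\
&&67&(c+1,b+d+1)
\end{array}
\]
No generator has three neighbours. Those with four are $v_1,v_2,v_5,v_8$, and each has coefficient $0$ or $1$ for every wall containing it. So relations (b) and (c) never occur. Relation (a) occurs exactly when some entry equals $(1,1)$.
\end{proof}

\begin{example}\label{ex:alltypes}
For every $k\ge0$, the non-projective threefold $Z''_{13}(k,2,k+2,-k-2)$ is derived rigid. Its wall $34$ gives a $K$-trivial curve with normal bundle $\OO(k)\oplus\OO(-k-2)$. Hence $\OO(-1)^{\oplus2}$ is the only normal bundle of a $K$-trivial invariant curve that by itself forces a non-standard autoequivalence.
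\end{example}

\subsection{Big canonical or anticanonical bundle}\label{subsec:big}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Kodaira's lemma, $\pm K_X\sim_{\bb Q}H+\Delta$ with $H$ ample and $\Delta\ge0$. Every $K$-trivial curve has negative degree on some component of $\Delta$, so it is confined. In (ii), these components are smooth, and Theorem \ref{thm:A} applies. In (i), the hypothesis of Theorem \ref{thm:A} on rational curves is vacuous. Moreover, $X$ has no elementary centre, since every centre contains a $K$-trivial rational curve.
\end{proof}

Part (ii) applies when $X$ has an anticanonical divisor with smooth components that supports an ample divisor. It also applies to any log resolution of a canonical model that carries a relatively ample exceptional divisor. Such resolutions exist in every birational class of threefolds of general type. The next example shows that part (i) covers cases beyond \cite{IO}.

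\begin{example}
Let $Z$ be the blow-up at one point of a smooth surface with ample canonical bundle, with exceptional curve $e$. Let $B$ be a smooth projective curve of genus at least two, and put $X=Z\times B$. The divisor $K_X-(1+\epsilon)(e\times B)$ is ample for small $\epsilon>0$. So $K_X$ is big, and all $K$-trivial curves lie in $e\times B$. There $\omega_X$ restricts to $\OO(-1)\boxtimes\omega_B$. The graph of any map $B\to e$ given by a base point free canonical pencil is thus $K$-trivial. The rational curves in $e\times B$ have canonical degree $-1$, so $X$ is derived rigid.
\end{example}

\section{Failure of the criterion in dimension at least four}\label{sec:higher}

In this section, we prove Theorem \ref{thm:D}. The idea is to find a spherical subvariety of codimension two whose extremal curves all move off it. Blow-ups away from the subvariety then destroy the contractions and keep the twist.

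\begin{lemma}\label{lem:blowups}
Let $X_0$ be a smooth projective toric variety of dimension $n\ge2$, and let $Z\subset X_0$ be an invariant subvariety. There is a sequence of blow-ups $X\to X_0$ at fixed points outside $Z$ such that every $K$-trivial invariant curve of $X$ lies in $Z$.
\end{lemma}
\begin{proof}
Blow up all fixed points outside $Z$, and repeat this $r$ times. An invariant curve whose two fixed points lie in $Z$ is contained in $Z$. So each round raises the canonical degree of every invariant curve not contained in $Z$ by at least $n-1$. For $r\gg0$, the strict transforms of all such curves of $X_0$ have positive canonical degree.

Each remaining invariant curve outside $Z$ first appears as a line in an exceptional divisor, with canonical degree $-(n-1)$. Every later round adds $2(n-1)$ to this degree, so it never vanishes.
\end{proof}

\begin{construction}\label{const:higher}
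Let $n\ge4$. Let $Z_0$ be the blow-up of $\bb P^2$ at two fixed points, with hyperplane class $h$ and exceptional curves $e_1,e_2$. Let $e_0\sim h-e_1-e_2$ be its third $(-1)$-curve. Put
\[
Z=Z_0\times\bb P^{n-4},\qquad L_1=\OO_Z(-h),\qquad L_2=\omega_Z\otimes L_1^{-1}.
\]
Let $X_0$ be the projective completion of the total space of $L_1\oplus L_2$, with $Z$ as the zero section. Let $X$ be obtained from $(X_0,Z)$ by Lemma \ref{lem:blowups}. It is a smooth projective toric $n$-fold.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The normal bundle of $Z$ in $X$ is $N=L_1\oplus L_2$, so $\omega_X|_Z$ is trivial. We have $H^*(Z,L_1)=H^*(\bb P^2,\OO(-1))=0$, and $H^*(Z,L_2)=0$ by Serre duality. The spectral sequence
\[
H^i(Z,{\textstyle\bigwedge^j}N)\Rightarrow\Ext^{i+j}_X(\OO_Z,\OO_Z)
\]
therefore has only the terms $H^0(\OO_Z)$ and $H^{n-2}(\omega_Z)$, in total degrees $0$ and $n$. Thus $\OO_Z$ is spherical. Its twist \cite{ST} sends $\OO_x$, for $x\in Z$, to a complex with support $Z$. So the twist is not standard.

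Suppose that $f$ is a crepant contraction of $X$. Degenerate a contracted curve by one-parameter subgroups. By Lemma \ref{lem:rigidity}, $f$ contracts an invariant curve. This curve is $K$-trivial, so it lies in $Z$. The two invariant curves of $Z_0$ other than $e_0,e_1,e_2$ are linearly equivalent to $e_0+e_1$ and $e_0+e_2$. By Lemma \ref{lem:rigidity} again, $f$ contracts an invariant curve $C$ of the form $e_i\times\{\mathrm{pt}\}$ or $\{\mathrm{pt}\}\times(\text{line})$. The bundle $L_2$ is trivial on $e_0\times\{\mathrm{pt}\}$, and $L_1$ is trivial on the other curves in this list.

Choose $i$ with $L_i|_C$ trivial. The closure in $X_0$ of the total space of $L_i|_C$ is an invariant surface $C\times\bb P^1$. Its strict transform in $X$ is fibred over $\bb P^1$, and the fibre over $0$ is $C$. By Lemma \ref{lem:rigidity}, $f$ also contracts the fibre over $\infty$. That fibre consists of invariant curves disjoint from $Z$, and none of these is $K$-trivial. This is a contradiction.
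\end{proof}

We close with two questions. Smoothness of the confining surface was needed only for rational curves, chiefly in Proposition \ref{prop:smooth}.

\begin{question}\label{q:general}
Let $X$ be a smooth projective threefold with $K_X$ or $-K_X$ big and with no crepant contraction. Is $X$ derived rigid?
\end{question}

In Construction \ref{const:higher}, the total space of $L_1\oplus L_2$ does have crepant contractions, but they do not extend to $X$. A local form of the criterion could therefore survive in higher dimension.

\begin{question}\label{q:local}
Suppose that a smooth projective toric variety is not derived rigid. Does some invariant open subset admit a nontrivial proper crepant birational morphism?
\end{question}

\end{document}
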